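\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem*{asSX}{Assumption SX}
\newtheorem*{asB}{Assumption B}
\newtheorem*{asMone}{Assumption M1}
\newtheorem*{asMtwo}{Assumption M2}
\newtheorem*{asG}{Assumption G}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}
\title{Optimal Dynamic Treatment Regimes\\ beyond Partial Welfare Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which dynamic treatment regimes can be optimal when treatments are endogenous and a binary instrument is available in each of $T$ periods. \citet{han} states that the identified set of the optimal regime consists of the maximal elements of the sharp partial ordering of welfares. We show that this is false for every $T\ge2$, even under his monotonicity assumptions: more than half of all regimes can be maximal when only two can be optimal. Excluding a regime can require a joint comparison with $4^{T-O(\log T)}$ rivals, and $(4^T-1)/3$ always suffice. We characterize the identified set, and also the partial ordering, by linear programs of size $2^{O(2^{T/2})}$, in place of $2^{\Theta(8^T)}$. This size is optimal up to the constant in the exponent, unconditionally for linear programs and under the exponential time hypothesis for all algorithms. Finally, under a generalized monotonicity condition and terminal-outcome welfare, the maximal elements do form the identified set, and a backward recursion decides membership.

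\medskip
\noindent\textit{JEL Numbers:} C14, C33, C36, C61

\noindent\textit{Keywords:} Dynamic treatment regime, instrumental variable, identified set, dominance, extended formulation.
\end{abstract}

\section{Introduction}

A dynamic treatment regime $\delta$ chooses each period's treatment in light of earlier outcomes. It is optimal if it maximizes a counterfactual welfare $W_\delta$. When individuals select their own treatments, many data-generating processes fit the same data, and they may disagree about the optimum. The identified set $\D_p^*$ collects the regimes that are optimal under at least one process that fits the data distribution $p$. This paper determines that set in the nonparametric instrumental variable (IV) model, and determines how hard it is to compute.

The problem was posed by \citet{han}, who brought the regimes of \citet{murphy} to this model. He bounds every welfare gap by linear programming, in the manner of \citet{bp}, and ranks two regimes whenever the bounds exclude zero. His main result, Theorem 4.1, says that (i) this partial ordering is sharp and (ii) its set $\M_p$ of maximal elements equals $\D_p^*$.\footnote{Theorem numbers refer to arXiv:1912.10014.} Part (i) and the inclusion $\D_p^*\subset\M_p$ are correct. The proof of the reverse inclusion exchanges two quantifiers. A maximal regime does as well as each rival under some process, but the process may change with the rival.

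This paper makes three contributions. First, we show that the conclusion itself fails. The partial ordering can be empty although the optimal first-period treatment is point identified, and no function of the pairwise bounds recovers $\D_p^*$ (Theorem \ref{thm:fail}). We also find, up to a factor $O(T^2)$, how many rivals must be considered jointly (Theorem \ref{thm:order}). In decision theory, $\D_p^*$ and $\M_p$ correspond to E-admissibility and maximality, which are known to differ in general \citep{levi,troffaes}. The question here is whether, and by how much, they differ for the particular sets of processes that IV data produce.

Second, we give an exact characterization of $\D_p^*$ for every horizon and every linear welfare (Theorem \ref{thm:lp}), and prove that its size is optimal (Theorem \ref{thm:lower}). The construction splits the horizon in half. The first half has few instrument sequences, and the second has few remaining treatment sequences. We borrow the link between optimality and dominance by lotteries from \citet{pearce}, the sequence form from \citet{kms}, and the use of flows to represent recursions from \citet{mrc}.

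Several papers study related computational questions. \citet{si} prune response-type programs, and \citet{song} characterize the static categorical IV model. \citet{zaffalon} prove NP-hardness for general structural causal models. \citet{bbak} show that sharp analytical IV bounds need exponentially many terms. Their result does not limit programs with auxiliary variables; indeed, with a binary instrument their own program has polynomial size. Our lower bound allows arbitrary auxiliary variables. It rests on an embedding of the correlation polytope, whose complexity was established by \citet{pitowsky}, \citet{fiorini} and \citet{kw}.

Third, we give a condition under which Han's characterization is true for all $T$ (Theorem \ref{thm:closed}). It is a dynamic version of the generalized monotonicity of \citet{bai}. Backward recursions under partial identification also appear in \citet{cz}, who select a regime using time-varying IVs, and in \citet{af}, who bound welfare when confounding lasts one period. Our recursion decides whether a regime can be optimal, and it allows persistent confounding.

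Section \ref{sec:model} sets up the model and Section \ref{sec:example} gives a two-period counterexample. Section \ref{sec:main} contains the identification analysis and Section \ref{sec:lower} the lower bound. Section \ref{sec:add} treats generalized monotonicity, and Section \ref{sec:disc} concludes. Proofs are in the Appendix.

\section{Dynamic Regimes and Counterfactual Welfares}\label{sec:model}

\subsection{Regimes and Observables}

Treatments $d_t$ and outcomes $y_t$ are binary. Superscripts collect periods, as in $d^t=(d_1,\dots,d_t)$. Let $H_t$ be the set of \emph{histories} $h=(d_1,y_1,\dots,d_t,y_t)$. We write $\circ$ for an empty sequence and $hdy$ for $h$ followed by $(d,y)$. A regime $\delta$ assigns a treatment $d_t$ to each sequence $y^{t-1}$, for $t=1,\dots,T$. Its first treatment is $\delta_1$. The set $\D$ of regimes has $2^{2^T-1}$ elements. A history $h$ is \emph{on the path} of $\delta$ if its treatments are those that $\delta$ assigns after its outcomes. In that case $\delta(h)$ denotes the next treatment.

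The instrument $Z_t$ takes values in $\Z_t=\{0,1\}$. In Theorems \ref{thm:lp} and \ref{thm:closed} we also allow $\Z_t=\{0\}$, that is, no instrument in period $t$. Let $\Z^t=\Z_1\times\dots\times\Z_t$, $\Z^0=\{\circ\}$ and $J_t=|\Z^t|$. Every $z\in\Z^T$ has positive probability.

An individual's \emph{type} lists all potential outcomes $Y_t(d^t)$ and potential treatments $D_t(z^t)$. A \emph{process} $q$ is a distribution of types.\footnote{Han's latent states also take lagged outcomes and treatments as arguments. Recursive substitution maps his states onto our types, and both the data and the welfares depend on a state only through its type. The two formulations therefore give the same bounds and identified sets.} The individual \emph{follows} $h\in H_t$ under $z$ if $D^t(z^t)=d^t$ and $Y^t(d^t)=y^t$.

\begin{asSX}
The instruments $(Z_1,\dots,Z_T)$ are independent of the type.
\end{asSX}

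The observed probability $p(h|z)$ of $h$ given $Z=z$ is then the probability of following $h$ under $z$. Let $\Q_p$ be the polytope of processes that generate $p$.

\begin{asB}
$\Q_p\neq\emptyset$.
\end{asB}

Han's two monotonicity assumptions are imposed only where stated.

\begin{asMone}
For each $h\in H_{t-1}$ and $z^{t-1}$, the difference $D_t(z^{t-1},1)-D_t(z^{t-1},0)$ has one weak sign among those who follow $h$ under $z^{t-1}$.
\end{asMone}

\begin{asMtwo}
In addition to M1, for each $h\in H_{t-1}$, the difference $Y_t(d^{t-1},1)-Y_t(d^{t-1},0)$ has one weak sign among those with $Y^{t-1}(d^{t-1})=y^{t-1}$.
\end{asMtwo}

This form of M2 implies the form that conditions on the observed history. Theorems \ref{thm:fail} and \ref{thm:lower} hold for both forms.

\subsection{Welfares and Optimal Regimes}

A process determines $r(h)=\Pr[Y^t(d^t)=y^t]$. These numbers satisfy
\begin{equation}\label{eq:flow}
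r(\circ)=1,\qquad r(hd0)+r(hd1)=r(h)\quad(d=0,1).
\end{equation}
Let $\R_p$ be the set of vectors $r$ generated by $\Q_p$. For a given function $\omega$ of the outcomes, the welfare of $\delta$ is
\[
W_\delta=\sum_{h\in H_T\text{ on the path of }\delta}\omega(h)\,r(h).
\]
The leading case is \emph{terminal welfare}, $\omega(h)=y_T$. A \emph{lottery} $\sigma$ is a distribution on $\D$, and $W_\sigma=\sum_\delta\sigma(\delta)W_\delta$.

Let $L_{\delta',\delta}=\min_{q\in\Q_p}(W_{\delta'}-W_\delta)$. The sharp partial ordering ranks $\delta'$ above $\delta$ when $L_{\delta',\delta}>0$. The two sets to be compared are
\begin{align*}
\M_p&=\{\delta:\text{ for every $\delta'$ there is $q\in\Q_p$ with }W_\delta\ge W_{\delta'}\},\\
\D_p^*&=\{\delta:\text{ there is $q\in\Q_p$ with }W_\delta\ge W_{\delta'}\text{ for every }\delta'\}.
\end{align*}
All maximizers count as optimal. Any other treatment of ties would only shrink $\D_p^*$.

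\section{Motivating Example}\label{sec:example}

Let $T=2$ with terminal welfare. Think of $D_1$ as a high school diploma, $D_2$ as job training and $Y_2$ as employment. Suppose the data are as follows.
\begin{center}
\begin{tabular}{|c|ccc|cc|}
\hline
 & \multicolumn{3}{c|}{$z_1=0$} & \multicolumn{2}{c|}{$z_1=1$}\\
\hline
$(D_1,Y_1,D_2,Y_2)$ & $(1,0,z_2,1)$ & $(0,0,z_2,1)$ & $(0,0,z_2,0)$ & $(1,0,0,1)$ & $(1,0,1,1)$\\
Probability & $1/2$ & $1/8$ & $3/8$ & $1/2$ & $1/2$\\
\hline
\end{tabular}
\end{center}
In period 1, half of the population are always-takers and half are compliers. Since $Y_1(1)=0$, each regime with $\delta_1=1$ has welfare $w_0$ or $w_1$, where $w_e=E[Y_2(1,e)]$. The data for $z_1=0$ show that always-takers with a diploma are employed with or without training. The data for $z_1=1$ show that each complier with a diploma is employed in at least one of the two cases. Hence
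\[
(w_0+w_1)/2\ge3/4.
\]
A regime with $\delta_1=0$ has welfare at most $1/2+1/8=5/8$. It is therefore never optimal.

No pairwise comparison reveals this. For either $e$, the data fit a process in which compliers with a diploma are employed only when $d_2=e$. When $z_1=1$, they choose $e$ and always-takers choose $1-e$. Then $w_e=1$ and $w_{1-e}=1/2$. The always-takers' outcomes without a diploma are never observed, so they can be chosen to give any regime with $\delta_1=0$ its largest welfare, $5/8>1/2$. Thus all eight regimes are maximal, and only four can be optimal.

Now define $p'$ by replacing the first cell of the table with $(1,0,0,1)$ and $(1,0,1,1)$, each of probability $1/4$. These data arise if $D_2$ is a fair coin toss whenever $D_1=1$, with the unchosen outcome arbitrary. So $(w_0,w_1)$ ranges over $[1/2,1]^2$. The ranges of $w_0$, $w_1$ and $w_0-w_1$ are the same as under $p$. Outcomes under $d_1=0$ face the same restrictions as before, and under both $p$ and $p'$ they can be chosen separately from outcomes under $d_1=1$. Hence every $L_{\delta',\delta}$ is unchanged. But $w_0=w_1=1/2$ is now possible, so $\D_{p'}^*=\D$.

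\section{Partial Ordering and Partial Identification}\label{sec:main}

\subsection{What the Partial Ordering Misses}

\begin{theorem}\label{thm:fail}
Suppose Assumption SX holds, $T\ge2$, and welfare is terminal. Among distributions satisfying Assumption B:
\begin{enumerate}
\item[(i)] there is $p$ for which the partial ordering is empty and $\D_p^*=\{\delta:\delta_1=1\}$;
\item[(ii)] there is $p$ with $|\D_p^*|=2$ and $|\M_p|=|\D|/2+2$;
\item[(iii)] for $T=2$, there are $p$ and $p'$ with the same bounds on all welfare gaps and different identified sets.
\end{enumerate}
Parts (i) and (ii) remain true when M1 or M2 is imposed.
\end{theorem}

The number two in (ii) cannot be lowered. If $\D_p^*=\{\delta\}$, then $\delta$ is ranked above every other regime, and $\M_p=\D_p^*$.

The failure is not caused by ties or by empty cells. In (ii), the regimes in $\M_p\setminus\D_p^*$ are maximal, and are never optimal, by strict inequalities on the values of linear programs. These values are continuous in $p$. So $\M_p\ne\D_p^*$ on a relatively open set of distributions satisfying Assumption B.

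\subsection{Characterizing the Identified Set}

We describe $\R_p$ without listing the types. Fix a splitting period $\tau\in\{0,\dots,T\}$. The variables $u$, $v$ and $\rho$ below are nonnegative.

\emph{Periods up to $\tau$.} An individual's \emph{state} at a treatment sequence $d^t$ is a pair $(h,S)$. Here $h$ consists of $d^t$ and the outcomes $Y^t(d^t)$, and $S=\{z^t:D^t(z^t)=d^t\}$, which may be empty. In the next period, $S\times\Z_{t+1}$ splits into the sets $S_0$ and $S_1$ that lead to treatments $0$ and $1$. These treatments have outcomes $a_0$ and $a_1$.

Accordingly, introduce a variable $u(h,S_0,S_1,a_0,a_1)$ for each $t<\tau$, $h\in H_t$, $a_0,a_1\in\{0,1\}$, and disjoint $S_0,S_1$ whose union has the form $S\times\Z_{t+1}$. The probabilities of states are the linear expressions
\[
x(\circ,S)=1\{S=\Z^0\},\qquad x(hdy,S)=\sum_{S_d=S,\ a_d=y}u(h,S_0,S_1,a_0,a_1).
\]
For $t<\tau$, $h\in H_t$ and $S\subset\Z^t$, we require
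\begin{equation}\label{eq:c1}
\sum_{S_0\cup S_1=S\times\Z_{t+1}}\ \sum_{a_0,a_1}u(h,S_0,S_1,a_0,a_1)=x(h,S).
\end{equation}

\emph{Periods after $\tau$.} A \emph{continuation} $\theta$ assigns an outcome to each nonempty treatment sequence $e=(d_{\tau+1},\dots,d_t)$ with $t\le T$. For $h\in H_\tau$, let $h\theta[e]$ be $h$ extended by the treatments $e$ and the outcomes that $\theta$ assigns along them. The variable $v(h,S,\theta)$ is the probability of state $(h,S)$ with continuation $\theta$. For $\tau\le t\le T$, the variable $\rho(h,\theta,z^t,e)$ is the probability of having continuation $\theta$ after $h$ and following $h\theta[e]$ under $z^t$. We require
\begin{align}
\sum_\theta v(h,S,\theta)&=x(h,S),\label{eq:c2}\\
\rho(h,\theta,z^\tau,\circ)&=\sum_{S\ni z^\tau}v(h,S,\theta),\label{eq:c3}\\
\rho(h,\theta,z^t,e0)+\rho(h,\theta,z^t,e1)&=\rho(h,\theta,z^{t-1},e)\qquad(\tau<t\le T).\label{eq:c4}
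\end{align}
Finally, for each $h'\in H_T$, with first $\tau$ periods $h$ and later treatments $e$, we set
\begin{align}
p(h'|z)&=\sum_{\theta:\,h\theta[e]=h'}\rho(h,\theta,z,e)\qquad(z\in\Z^T),\label{eq:c5}\\
r(h')&=\sum_{\theta:\,h\theta[e]=h'}\ \sum_S v(h,S,\theta).\label{eq:c6}
\end{align}
The other coordinates of $r$ follow from \eqref{eq:flow}.

\begin{theorem}\label{thm:lp}
Suppose Assumption SX holds. Fix any $T$, $\omega$ and $\tau$.
\begin{enumerate}
\item[(i)] $\R_p$ is the set of $r$ for which \eqref{eq:c1}--\eqref{eq:c6} have a solution. In particular, Assumption B holds if and only if the system is feasible.
\item[(ii)] Under Assumption B, the following are equivalent: (a) $\delta\in\D_p^*$; (b) no lottery $\sigma$ has $W_\sigma>W_\delta$ at every $q\in\Q_p$; (c) the system remains feasible after adding real variables $V(h)$ and the constraints
\begin{equation}\label{eq:bell}
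\begin{gathered}
V(h)=\omega(h)r(h)\ \ (h\in H_T),\qquad V(\circ)\le W_\delta,\\
V(h)\ge V(hd0)+V(hd1)\ \ (h\notin H_T,\ d=0,1).
\end{gathered}
\end{equation}
\item[(iii)] The system in (c) has $O\big(8^T\,3^{J_\tau}\,4^{2^{T-\tau}}\big)$ variables and constraints. With $\tau=\lfloor T/2\rfloor$ this is $2^{O(2^{T/2})}$. With $\tau=T$ and a bounded number of instruments, it is polynomial in the dimension of $p$.
\end{enumerate}
If M1 or M2 is imposed with given signs, the same statements hold after deleting some variables and adding some inequalities.
\end{theorem}

By (i), the same system delivers every bound $L_{\delta',\delta}$. By (ii), one program decides whether a given regime can be optimal, and the rivals need not be listed. If the signs in M1 or M2 are unspecified, the identified set is the union over the possible signs. Table \ref{tab:size} shows the reduction in size.

\begin{table}[ht]
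\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
$T$ & 2 & 3 & 4 & 5\\
\hline
Latent states in \citet{han} & $2^{28}$ & $2^{188}$ & $2^{1340}$ & $2^{10044}$\\
Types in Section \ref{sec:model} & $2^{12}$ & $2^{28}$ & $2^{60}$ & $2^{124}$\\
Variables $(u,v,\rho)$ & 244 & 2,724 & 102,820 & 1,777,124\\
\hline
\end{tabular}
\caption{Numbers of Variables under Assumption SX Alone ($\tau=1,2,2,3$)}\label{tab:size}
\end{table}

\subsection{The Number of Rivals}

One might hope to repair the pairwise rule by comparing a regime with a few rivals at once. Say that a set of regimes \emph{excludes} $\delta$ if, at every $q\in\Q_p$, some member has strictly larger welfare than $\delta$. Let $\kappa(T)$ be the least $k$ such that, for every $p$ satisfying Assumption B, each $\delta\notin\D_p^*$ is excluded by a set of at most $k$ regimes. Han's characterization amounts to $\kappa(T)=1$.

\begin{theorem}\label{thm:order}
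Under Assumption SX and terminal welfare,
\[
\frac{4^{T-10}}{T^2}\le\kappa(T)\le\frac{4^T-1}{3}.
\]
The upper bound holds for every $\omega$.
\end{theorem}

\section{Optimality of the Characterization}\label{sec:lower}

With an instrument in every period, $p$ has $8^T$ entries. Ideally, a characterization would have size polynomial in this number. The next theorem rules this out, even if the model is known to be correctly specified. A \emph{linear description} of a property of $p$ is a fixed system of linear equations and weak inequalities in $p$ and auxiliary variables. For every $p$ satisfying Assumption B, it must be solvable exactly when the property holds. Theorem \ref{thm:lp}(ii) provides one for the property $\delta\in\D_p^*$.

\begin{theorem}\label{thm:lower}
Suppose Assumption SX holds, $T\ge5$, and welfare is terminal. Let $\delta^0$ be the regime that never treats, and let $n=2^{\lfloor(T-3)/2\rfloor}$.
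\begin{enumerate}
\item[(i)] Every linear description of $\delta^0\in\D_p^*$ has at least $1.5^{\,n-1}-2n^2$ inequalities. Hence the smallest one has $2^{\Theta(2^{T/2})}$ inequalities.
\item[(ii)] Given $T$ and a rational $p$ that satisfies Assumption B, deciding whether $\delta^0\in\D_p^*$ is NP-hard. Under the exponential time hypothesis, it cannot be done in time $2^{o(2^{T/2})}$ times a polynomial in the input length.
\end{enumerate}
The lower bounds also hold with $\M_p$ in place of $\D_p^*$, and when M1 or M2 is imposed.
\end{theorem}

Since linear programs can be solved in polynomial time, Theorem \ref{thm:lp} matches (ii) as well.

\section{Additional Assumptions}\label{sec:add}

The preceding constructions let earlier instruments affect later treatment decisions directly, which M1 permits. Both difficulties disappear for terminal welfare under the following condition.

\begin{asG}
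For each history $h$ there is an instrument sequence $z(h)$ such that almost everyone who follows $h$ under some $z$ also follows it under $z(h)$.
\end{asG}

Assumption G holds if $D_t=1\{\pi_t(Y^{t-1},D^{t-1},Z_t)\ge\nu_t\}$ for arbitrarily dependent unobservables $\nu_t$, as in Han's simulation design. To see this, let $z_t(h)$ maximize $\pi_t(y^{t-1},d^{t-1},\cdot)$ when $d_t=1$ and minimize it when $d_t=0$.

Let $\ell(h)=\max_z p(h|z)$. Define lower bounds on continuation values by $\underline V(h)=y_T\ell(h)$ on $H_T$ and
\[
\underline V(h,d)=\underline V(hd0)+\underline V(hd1),\qquad\underline V(h)=\max_d\underline V(h,d).
\]
For $h$ on the path of $\delta$, write $h^y=h\,\delta(h)\,y$. Starting from $f_\delta(h)=(1-y_T)\ell(h)$ and $\mu_\delta(h)=\ell(h)$ on $H_T$, define
\begin{align}
f_\delta(h)&=f_\delta(h^0)+f_\delta(h^1),\nonumber\\
\mu_\delta(h)&=\max\big\{\ell(h),\ \ f_\delta(h)+\underline V(h,1-\delta(h)),\ \ \mu_\delta(h^0)+\mu_\delta(h^1)\big\}.\label{eq:mu}
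\end{align}
Here $f_\delta(h)$ is the mass known to fail under $\delta$ after $h$, and $\mu_\delta(h)$ is the mass that must reach $h$ for $\delta$ to be optimal from there on.

\begin{theorem}\label{thm:closed}
Suppose Assumption SX holds and some $q\in\Q_p$ satisfies Assumption G. Whether or not G is imposed on $\Q_p$:
\begin{enumerate}
\item[(i)] $\R_p$ is the set of $r\ge\ell$ that satisfy \eqref{eq:flow};
\item[(ii)] for terminal welfare and every $T$, $\ \D_p^*=\M_p=\{\delta:\mu_\delta(\circ)\le1\}$.
\end{enumerate}
\end{theorem}

Part (i) is the dynamic analogue of the static bounds in \citet{bai}. Together with \eqref{eq:bell}, it gives a program of size $O(4^T)$ for every $\omega$.

Part (ii) does not extend to $\omega=y_1+y_2$, the second welfare in Han's application. Let $T=2$ and $D_2=Z_2$, with always-takers of mass $3/4$ and compliers of mass $1/4$ in period 1. Let $Y_1(1)=1$ and $E[Y_2(1,d_2)]=3/8$, so that regimes with $\delta_1=1$ have identified welfare $11/8$. Let compliers have $Y_1(0)=0$ and $Y_2(0,d_2)=d_2$. Always-takers may have $Y_2(0,d_2)=1-d_2$. If they all have $Y_1(0)=1$, never treating yields $3/2$. If they all have $Y_1(0)=0$, it is best among regimes with $\delta_1=0$. So never treating is maximal. For it to be optimal, always-takers of mass at least $1/4$ must have $Y_1(0)=0$, since otherwise treating after $y_1=0$ is better. Its welfare is then at most $5/4<11/8$, so it is never optimal.

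\section{Discussion}\label{sec:disc}

A regime eliminated by the partial ordering is indeed suboptimal, so conclusions based on such eliminations stand. What fails is sharpness. The same applies to Han's Theorems 5.1 and A.2, which describe $\M_p$ through topological sorts and directed paths. A policymaker who also considers lotteries obtains the sharp set: each regime outside it is beaten by a single lottery under every process that fits the data.

We have not determined the constant in the exponent of Theorem \ref{thm:lower}, or whether the factor $T^2$ in Theorem \ref{thm:order} can be removed. We also do not treat Han's learning and Markov assumptions, or inference.

\appendix
\section{Appendix}

We call $Y_1,\dots,Y_{T-1}$ the intermediate outcomes and $Y_T=1$ a success. Relations between events hold up to null sets.

\subsection{Proof of Theorem \ref{thm:fail}}

Part (iii) was shown in Section \ref{sec:example}. For (i) and (ii) we define processes $q^{e,\delta}$, indexed by $e\in\{0,1\}$ and a regime $\delta$ with $\delta_1=0$.

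Compliers ($D_1=z_1$) have mass $\varepsilon$ and always-takers ($D_1=1$) have mass $1-\varepsilon$. Each individual has independent fair coins $\xi=(\xi_1,\dots,\xi_{T-1})$. If $z_1=0$, everyone has $D_t=z_t$ for $t\ge2$. Under $d_1=0$, compliers have zero intermediate outcomes, and a quarter of them succeed whatever the later treatments while the rest fail. Under $d_1=0$, always-takers have intermediate outcomes $\xi$ and succeed exactly when treated according to $\delta$. The remaining features differ between the two parts.

\begin{enumerate}
\item[(i)] Let $\varepsilon=1/2$, and let $\gamma^e$ assign $(1,e,1,\dots,1)$ regardless of outcomes. Under $d_1=1$, intermediate outcomes are zero, always-takers succeed, and compliers succeed exactly when $d_2=e$. If $z_1=1$, compliers act according to $\gamma^e$ and always-takers according to $\gamma^{1-e}$.
\item[(ii)] Let $\varepsilon=2^{-T}$, and let $\gamma^e$ always treat, except that it assigns $d_2=e$ after $y_1=0$. Under $d_1=1$, intermediate outcomes are $\xi$, except that compliers have $Y_1=0$. Always-takers then succeed exactly when treated according to $\gamma^0$ or $\gamma^1$, and compliers exactly when treated according to $\gamma^e$. If $z_1=1$, compliers act according to $\gamma^e$. Always-takers randomize independently between $\gamma^0$ and $\gamma^1$, so that half of all individuals with $Y_1=0$ have $D_2=0$. This is possible because $\varepsilon\le(1-\varepsilon)/2$.
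\end{enumerate}

In each part, the resulting $p$ does not depend on $(e,\delta)$. M1 holds because each $D_t$ either equals $z_t$ or ignores it. For M2, note that $Y_1(1)\le Y_1(0)$ and that $d_t$ does not affect $Y_t$ for $1<t<T$. After any history in $H_{T-1}$, all individuals who respond to $d_T$ do so in the same direction.

Take any $q\in\Q_p$ and let $A=\{D_1(0)=1\}$. Compliance after period 1 is perfect when $z_1=0$. So $p$ determines the contribution of $A$ to the welfare of each regime that starts with treatment 1, and the contribution of $A^c$ for each regime that starts with 0. A regime of the latter kind thus has welfare at most $1-\varepsilon+\varepsilon/4$. Also, $A$ contributes $1-\varepsilon$ to both $W_{\gamma^0}$ and $W_{\gamma^1}$. The data for $z_1=1$ show that everyone succeeds under at least one of $\gamma^0$ and $\gamma^1$. Hence
\[
(W_{\gamma^0}+W_{\gamma^1})/2\ge1-\varepsilon+\varepsilon/2,
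\]
and no regime with $\delta_1=0$ is in $\D_p^*$.

At $q^{e,\delta}$, the regime $\delta$ has welfare $1-\varepsilon+\varepsilon/4$, and every other regime that starts with 0 has less. Let $\delta'_1=1$, and choose $e$ different from the treatment that $\delta'$ assigns after $y_1=0$. Then all compliers fail under $\delta'$, so $W_{\delta'}\le1-\varepsilon$. Thus $\delta\in\M_p$.

In (i), every $\delta'$ with $\delta'_1=1$ has welfare 1 for the other value of $e$, so it is in $\D_p^*$. All regimes are then maximal, which means that the ordering is empty.

In (ii), $\gamma^e$ has welfare 1 at $q^{e,\delta}$. Any other $\delta'$ with $\delta'_1=1$ departs from both $\gamma^0$ and $\gamma^1$ along some value of $\xi$, which has probability $2\varepsilon$. So at every $q\in\Q_p$,
\[
W_{\delta'}\le(1-\varepsilon)(1-2\varepsilon)+\varepsilon<1-\varepsilon\le W_{\gamma^0}.
\]
Hence $\D_p^*=\{\gamma^0,\gamma^1\}$ and $\M_p=\D_p^*\cup\{\delta:\delta_1=0\}$.

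All exclusions hold throughout $\Q_p$, and all inclusions use only the processes $q^{e,\delta}$. Imposing M1 or M2 therefore changes nothing. \qed

\subsection{Proof of Theorem \ref{thm:lp}}

\emph{Part (i).} Given $q\in\Q_p$, let $u$, $v$ and $\rho$ be the probabilities described in the text. Each of \eqref{eq:c1}--\eqref{eq:c6} then splits an event into disjoint cases.

Conversely, take a solution. We generate a random type in three steps, using fresh randomness for each draw. Zero denominators will be met with probability zero.

First, give the empty treatment sequence the state $(\circ,\Z^0)$. If $t<\tau$ and $d^t$ has state $(h,S)$, draw $(S_0,S_1,a_0,a_1)$ with $S_0\cup S_1=S\times\Z_{t+1}$ with probability $u(h,S_0,S_1,a_0,a_1)/x(h,S)$. These probabilities sum to one by \eqref{eq:c1}. For $d=0,1$, set $Y_{t+1}(d^t,d)=a_d$ and give $(d^t,d)$ the state $(hda_d,S_d)$. By induction, the state at $d^t$ equals $(h,S)$ with probability $x(h,S)$, for each $h$ with treatments $d^t$. In every realization, the sets at the sequences of length $t$ partition $\Z^t$. Let $D^t(z^t)$ be the sequence whose set contains $z^t$. It extends $D^{t-1}(z^{t-1})$ by construction.

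Second, at each $d^\tau$ with state $(h,S)$, draw $\theta$ with probability $v(h,S,\theta)/x(h,S)$, using \eqref{eq:c2}. Let $\theta$ give the potential outcomes at all extensions of $d^\tau$. All potential outcomes are now defined, and they generate the vector $r$ in \eqref{eq:c6}.

Third, for each $z^\tau$, let $h$ and $\theta$ be the history and continuation at $D^\tau(z^\tau)$. Define later treatments recursively. Suppose $z^{t-1}$ extends $z^\tau$ and has led to the later treatments $e$. Draw one uniform variable $U$ on $(0,1)$ for this $z^{t-1}$, and for each $z_t$ set
\[
D_t(z^t)=1\big\{U\le\rho(h,\theta,z^t,e1)/\rho(h,\theta,z^{t-1},e)\big\}.
\]
By \eqref{eq:c3}, \eqref{eq:c4} and induction, the probability of having continuation $\theta$ after $h$ and following $h\theta[e]$ under $z^t$ is $\rho(h,\theta,z^t,e)$. By \eqref{eq:c5}, the process generates $p$.

\emph{Part (ii).} Statement (a) says that $\min_{r\in\R_p}\max_\sigma(W_\sigma-W_\delta)\le0$. The expression is bilinear and both domains are polytopes. The minimax theorem therefore gives the equivalence with (b). For fixed $r$, backward induction shows that the smallest $V(\circ)$ allowed by the first and last conditions in \eqref{eq:bell} is $\max_{\delta'}W_{\delta'}$. Together with (i), this gives the equivalence with (c).

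\emph{Part (iii).} There are at most $\sum_{t=1}^\tau4^t3^{J_t}\le2\cdot4^\tau3^{J_\tau}$ variables $u$. There are $C=2^{2^{T-\tau+1}-2}\le4^{2^{T-\tau}}$ continuations. Hence there are $4^\tau2^{J_\tau}C$ variables $v$, and at most $4^\tau C\sum_{t=\tau}^T2^t2^{t-\tau}\le2\cdot8^TC$ variables $\rho$. The number of constraints obeys the same bound up to a constant.

\emph{Monotonicity.} With given signs, delete each $u$ whose $(S_0,S_1)$ violates M1 at $h$. For $t>\tau$, require
\[
\rho(h,\theta,(z^{t-1},1),e1)-\rho(h,\theta,(z^{t-1},0),e1)
\]
to have the sign prescribed at $(h\theta[e],z^{t-1})$. For M2, also delete each $u$ whose $(a_0,a_1)$ has the wrong sign at $h$, and each $v$ whose $\theta$ has a wrong sign at some $h\theta[e]$. These restrictions are necessary. They are sufficient because the third step uses the same $U$ for both values of $z_t$. \qed

\subsection{Proof of Theorem \ref{thm:order}}

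By the minimax theorem, a set excludes $\delta$ if and only if some lottery on that set has $W_\sigma>W_\delta$ throughout $\Q_p$. We then say that $\sigma$ dominates $\delta$.

\emph{Upper bound.} For $h\notin H_T$, let $a_\delta(h,d)$ indicate that $h$ is on the path of $\delta$ and $\delta(h)=d$. Welfare is linear in $a_\delta$. There are $k=(4^T-1)/3$ such histories. The $2k$ coordinates obey the $k$ independent equations
\[
a_\delta(\circ,0)+a_\delta(\circ,1)=1,\qquad a_\delta(hdy,0)+a_\delta(hdy,1)=a_\delta(h,d).
\]
So the differences $a_{\delta'}-a_\delta$ span a space of dimension at most $k$. Let $\sigma$ dominate $\delta$. By Carath\'eodory's theorem for cones, the nonzero vector $\sum_{\delta'}\sigma(\delta')(a_{\delta'}-a_\delta)$ is a nonnegative combination of at most $k$ differences. Normalizing its weights gives a dominating lottery on at most $k$ regimes.

\emph{Lower bound.} We construct data under which any dominating lottery must use probabilities of many different orders of magnitude. Let $m=\lceil\log_2(2T)\rceil$, $b=T-m-7$ and $N=4^b$. Since $2^m<4T$, it suffices to show $\kappa(T)\ge N/3$. We may assume $b\ge1$. Divide the horizon into $m$ waiting periods, an entry period, a block of $b+5$ periods, and the final period. To \emph{enter} is to take treatment 0 while waiting and 1 in the entry period. Intermediate outcomes are zero except in the block after entry.

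\emph{Step 1: Groups.} List $H_b$ as $h_1,\dots,h_N$ so that consecutive histories start with different treatments. There are $K=2(N-1)$ groups $g=(i,e)$ of equal mass, where $1\le i<N$ and $e\in\{0,1\}$. Give the groups distinct \emph{codes} in $\{0,1\}^{2b+1}$. Give group $(i,e)$ the \emph{flag} $(1,e,i\bmod2)$.

In the first $b$ periods of the block, group $(i,e)$ produces $h_i$ under the treatments of $h_i$, and $h_{i+1}$ under the treatments of $h_{i+1}$. Its other responses there are zero. This is consistent because the two histories start with different treatments. The next two outcomes are zero. The last three outcomes show the group's flag if the block began with $h_i$ or $h_{i+1}$, and are zero otherwise.

Let $\Lambda_g^2$ be the set of block histories of $g=(i,e)$ that begin with $h_i$ followed by treatments $(1,e)$. Let $\Lambda_g^3$ be the set of its block histories that begin with $h_{i+1}$ followed by treatment 1. Call these histories \emph{special}. Because of the flags, no other group produces them.

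\emph{Step 2: Final outcomes.} Let $E_1$ and $E_2$ be events that each contain half of every group, and let $E_3=E_2^c$. For any numbers $\alpha_g\in[-1/4,1/4]$, we can arrange that
\begin{equation}\label{eq:alpha}
\Pr[E_1\cup E_2\mid g]=3/4+\alpha_g,\qquad\Pr[E_1\cup E_3\mid g]=3/4-\alpha_g.
\end{equation}
Let $\eta=2^{-N}/10$, and define $Y_T$ as follows.
\begin{itemize}
\item After a history in $\Lambda_g^j$, with $d_T=1$, it is $1\{E_1\cup E_j\}$.
\item After entry and a non-special block history, with $d_T=0$, it is an independent coin with mean $3/4$. The mean is raised to $3/4+\eta$ for group $(1,1)$ if the block began with $h_1$ followed by treatments $(1,0)$.
\item After $d^{T-1}=(0,\dots,0)$, it is an independent coin with mean $3/4$ if $d_T=0$, and $1\{E_2\}$ if $d_T=1$.
\item In all other cases it is zero.
\end{itemize}

\emph{Step 3: Treatments.} Everyone takes 0 while waiting. The waiting-period instruments select one of $2b+6\le2^m$ \emph{arms}, each of which occurs. In one arm nobody enters, and in one everybody does. In arm $j\in\{1,2,3\}$, the entrants are $E_j$. In the $l$-th of the remaining $2b+1$ code arms, the entrants are the groups whose $l$-th code bit is 1.

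Entrants take $D_t=z_t$ in the block. They take $D_T=1$ exactly when their history is in some $\Lambda_g^j$ and the arm is 1 or $j$, in which case they succeed. Non-entrants take 0 throughout, except that $D_T=1$ in arms 2 and 3. This defines processes $q^\alpha$. They all generate the same $p$, and the regime $\delta^0$ that never treats has identified welfare $3/4$.

\emph{Step 4: Welfare of lotteries.} Consider the history consisting of entry, $h_i$, and treatments $(1,e)$ with zero outcomes. Let $s_{i,e}$ be the probability that it is on the path of a regime drawn from $\sigma$, and let $s_i=s_{i,0}+s_{i,1}$. Summing over groups shows that, at $q^\alpha$,
\begin{equation}\label{eq:lot}
K\,(W_\sigma-3/4)\le\eta\,s_{1,0}+\sum_{g=(i,e)}\alpha_g\,(s_{i,e}-s_{i+1}).
\end{equation}
Call $\sigma$ \emph{proper} if its regimes enter, and assign $d_T=1$ exactly after special histories. For proper lotteries, \eqref{eq:lot} is an equality at $q^\alpha$. We claim that at every $q\in\Q_p$, proper lotteries satisfy the reverse inequality for some $\alpha$.

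To see this, fix for each arm one instrument sequence through the entry period. Now let $E_j$ be the event of entry in arm $j$ under $q$. Let $P_g$ be the event that the entry decisions in the code arms spell the code of $g$. For a special history $\lambda$ of $g$, let $C_\lambda$ be the event that the potential outcomes after entry produce $\lambda$. The arm in which everybody enters gives $\Pr[C_\lambda]=1/K$, and the code arms then give $C_\lambda\subset P_g$. The $K$ events $P_g$ are disjoint, so $C_\lambda=P_g$.

Non-entrants in arms 2 and 3 take the same treatments and have different final outcomes. Hence $E_2^c\cap E_3^c$ is null. As both events have probability $1/2$, we get $E_3=E_2^c$. Arm 1 gives $\Pr[E_1\mid P_g]=1/2$. So \eqref{eq:alpha} holds for some $\alpha_g$, conditionally on $P_g$. Arms 1 and $j$ show that $P_g\cap(E_1\cup E_j)$ succeeds with $d_T=1$ after each history in $\Lambda_g^j$. Successes with $d_T=0$ are identified by the arm in which everybody enters. This proves the claim.

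\emph{Step 5: Counting.} Take the proper lottery that chooses all block treatments by fair coins, except that right after $h_i$ it treats with probability $2^{1-i}$. It has $s_{i,e}=2^{-b-i}=s_{i+1}$. By Step 4 it dominates $\delta^0$, so $\delta^0\notin\D_p^*$.

Now let $\sigma$ be any dominating lottery. Minimizing \eqref{eq:lot} over $\alpha$ gives $\sum_{i,e}|s_{i,e}-s_{i+1}|<4\eta s_{1,0}$. Hence $s_1>0$ and $\sum_{i<N}|s_i-2s_{i+1}|<4\eta s_1$. For $i\le N$, it follows that
\[
|s_i-2^{1-i}s_1|=\Big|\sum_{l<i}2^{l-i}(2s_{l+1}-s_l)\Big|\le2\eta s_1\le\tfrac1{10}\,2^{1-i}s_1 .
\]
Thus $0<s_{i+1}\le\frac23s_i$. Each $s_i$ is a sum of weights $\sigma(\delta')$, none of which exceeds $s_i$. Summing a geometric series,
\[
N\le\sum_{\delta':\,\sigma(\delta')>0}\ \sum_{i:\,s_i\ge\sigma(\delta')}\frac{\sigma(\delta')}{s_i}\le3\,|\{\delta':\sigma(\delta')>0\}| .
\]
So every set that excludes $\delta^0$ has at least $N/3$ members. \qed

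\subsection{Proof of Theorem \ref{thm:lower}}

We use two published results. First, any system of linear equations and inequalities whose solution set projects onto the correlation polytope $\mathrm{COR}(k)=\mathrm{conv}\{aa^\top:a\in\{0,1\}^k\}$ has at least $1.5^k$ inequalities \citep{kw}. Second, 3-colorability of graphs with $\nu$ vertices is NP-complete, and under the exponential time hypothesis it cannot be decided in time $2^{o(\nu)}$ \citep{ipz}.

\emph{Step 1: The data.} Let $m=\lfloor(T-3)/2\rfloor$, $I=\{0,1\}^m$ and $\varepsilon=1/n$. Write $0$ for the zero string. Fix a symmetric function $\chi:I\times I\to\{0,1\}$ with $\chi(j,j)=\chi(0,j)=1$. Consider arrays $w$, indexed by the pairs with $\chi(j,k)=1$, such that
\begin{equation}\label{eq:adm}
w_{jk}=w_{kj},\qquad w_{00}=1,\qquad w_{0j}=w_{jj},\qquad0\le w_{jk}\le w_{jj}.
\end{equation}
Call $w$ \emph{realizable} if there are events $F_j$ with $\Pr[F_j\cap F_k]=w_{jk}$ on these pairs.

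From $z$, read $j=(z_2,\dots,z_{m+1})$ and $k=(z_{T-m},\dots,z_{T-1})$. Write $[a,k,c]$ for the treatment sequence $(1,0,\dots,0,a,k,c)$, in which $a$ falls in period $T-m-1\ge m+2$. Given events $(E_j)_{j\in I}$ and $(G_k)_{k\in I}$, define a process as follows. Intermediate outcomes are zero. The final outcome is $1\{E_0\}$ whenever $d_1=0$, is $1\{G_k\}$ under $[1,k,1]$, and is zero otherwise. Treatments are all zero if $z_1=0$, and are $[1\{E_j\},k,\chi(j,k)]$ if $z_1=1$. This process satisfies M1 and M2 with all signs positive. If
\begin{equation}\label{eq:mom}
\Pr[E_j]=\varepsilon w_{jj},\qquad\Pr[E_j\cap G_k]=\varepsilon w_{jk}\quad\text{whenever }\chi(j,k)=1,
\end{equation}
then its data distribution $p_w$ depends only on $w$ and is affine in $w$. We can always achieve \eqref{eq:mom}: take the $E_j$ disjoint, which is possible as $\sum_j\varepsilon w_{jj}\le1$, and choose $G_k$ separately inside each $E_j$. So $p_w$ satisfies Assumption B.

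\emph{Step 2: $w$ is realizable $\Rightarrow\delta^0\in\D_{p_w}^*\Rightarrow\delta^0\in\M_{p_w}\Rightarrow w$ is realizable.} Suppose $w$ is realizable. Take an event $E_0$ of probability $\varepsilon$, realize the $F_j$ conditionally on it, and set $E_j=G_j=E_0\cap F_j$. Then \eqref{eq:mom} holds. Only members of $E_0$ ever succeed, and they all succeed under $\delta^0$. So $\delta^0$ is optimal. The second implication is immediate.

Suppose $\delta^0\in\M_{p_w}$. Its welfare is identified and equals $\varepsilon$. So at some $q\in\Q_{p_w}$, the regime that assigns $[1,0,1]$ regardless of outcomes has welfare at most $\varepsilon$. Under this $q$, let $G_k=\{Y_T([1,k,1])=1\}$. Let $E_j$ be the event that $D_{T-m-1}(1,j,0,\dots,0)=1$. These events satisfy \eqref{eq:mom}, and $\Pr[G_0]\le\varepsilon$.

Since $w_{j0}=w_{jj}$, we have $E_j\subset G_0$ for all $j$. Since $\Pr[E_0]=\varepsilon$, we get $G_0=E_0$, and so $E_j\subset E_0$. The diagonal of \eqref{eq:mom} gives $E_k\subset G_k$. Also $\Pr[E_0\cap G_k]=\varepsilon w_{kk}=\Pr[E_k]$. Hence $E_k=E_0\cap G_k$, and
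\[
\Pr[E_j\cap E_k]=\Pr[E_j\cap G_k]=\varepsilon w_{jk}\quad\text{whenever }\chi(j,k)=1.
\]
Conditioning on $E_0$ realizes $w$.

\emph{Step 3: Part (i).} Let $\chi\equiv1$. The realizable arrays, with row and column $0$ deleted, form $\mathrm{COR}(n-1)$. In any linear description, substitute $p=p_w$ and add \eqref{eq:adm}, which has at most $2n^2$ inequalities. By Step 2, the resulting system projects onto $\mathrm{COR}(n-1)$. This gives the lower bound. The upper bound is Theorem \ref{thm:lp}(iii).

\emph{Step 4: Part (ii).} Given a graph with $\nu$ vertices, take the least $m$ with $2^m>3\nu$, and let $T=2m+3$. Assign distinct nonzero indices in $I$ to the $3\nu$ pairs of a vertex and a color. Set $w_{jj}=1/3$ for these indices, and $w_{jj}=0$ for unused nonzero indices. Two distinct indices \emph{conflict} if they share a vertex, or if they give adjacent vertices the same color. Set $\chi(j,k)=1$ and $w_{jk}=0$ for conflicting pairs. Set $\chi(j,k)=0$ for all other distinct nonzero $j,k$.

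If $w$ is realizable, the three events of each vertex partition the sample space, and almost every sample point gives a proper coloring. Conversely, permuting the colors of a proper coloring uniformly at random realizes $w$. By Step 2, $\delta^0\in\D_{p_w}^*$ if and only if the graph is 3-colorable. Since $2^{T/2}=O(\nu)$ and $p_w$ can be written down in time polynomial in $\nu$, part (ii) follows.

Step 2 covers $\M_p$ as well. All processes constructed above satisfy M1 and M2, and the last implication of Step 2 holds for any $q\in\Q_{p_w}$. So the lower bounds persist under these assumptions. \qed

\subsection{Proof of Theorem \ref{thm:closed}}

\emph{Part (i).} Anyone who follows $h$ has $Y^t(d^t)=y^t$. So every $r\in\R_p$ satisfies $r\ge\ell$. For the converse, take $q\in\Q_p$ satisfying G. The event $O(h)$ of following $h$ under some $z$ has probability $\ell(h)$. The events $O(hd0)$ and $O(hd1)$ are disjoint subsets of $O(h)$, so
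\begin{equation}\label{eq:super}
\ell(hd0)+\ell(hd1)\le\ell(h).
\end{equation}

Let $r\ge\ell$ satisfy \eqref{eq:flow}. Keep all potential treatments, and keep $Y_t(d^t)$ whenever the individual takes $d^t$ under some $z$. Changing the other outcomes affects neither $p$ nor G. We reassign them in increasing order of $t$. Suppose the event $\{Y^t(d^t)=y^t\}$ already has probability $r(h)$. Its members who take $(d^t,d)$ under some $z$ form $O(hd0)\cup O(hd1)$. The others have mass
\[
r(h)-\ell(hd0)-\ell(hd1)=\sum_{y=0,1}\big(r(hdy)-\ell(hdy)\big).
\]
For each $y$, give $Y_{t+1}(d^t,d)=y$ to a part of them with mass $r(hdy)-\ell(hdy)$. By induction, the new process generates $r$.

\emph{Part (ii).} We drop the subscript $\delta$ from $f$ and $\mu$. Suppose $\mu(\circ)\le1$. Define $r$ forward from $r(\circ)=1$. If $h$ is on the path of $\delta$, set $r(h^0)=\mu(h^0)$ and $r(h^1)=r(h)-\mu(h^0)$. For all other pairs $(h,d)$, set $r(hd1)=\ell(hd1)$ and $r(hd0)=r(h)-\ell(hd1)$. By \eqref{eq:mu}, $r\ge\mu\ge\ell$ on the path. By \eqref{eq:super}, $r\ge\ell$ off the path. So $r\in\R_p$.

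Fix a nonterminal $h$ on the path. Under this $r$, the histories extending $h$ contribute $r(h)-f(h)$ to $W_\delta$. They contribute at most $\underline V(h,1-\delta(h))$ to the welfare of a regime that first departs from $\delta$ at $h$. By \eqref{eq:mu}, the former is at least the latter. Summing over the histories at which a rival first departs from $\delta$ shows that $\delta\in\D_p^*$.

Suppose instead that $\mu(\circ)>1$. Expand \eqref{eq:mu} from $\circ$, passing to both children whenever the third term attains the maximum, and stopping otherwise or at $H_T$. Each terminal history on the path extends exactly one stopping history. Divide the stopping histories into sets $C_1$ and $C_2$ such that
\[
\mu(\circ)=\sum_{h\in C_1}\ell(h)+\sum_{h\in C_2}\big(f(h)+\underline V(h,1-\delta(h))\big),
\]
with terminal histories placed in $C_1$. Let $\delta'$ depart from $\delta$ at each $h\in C_2$ and thereafter choose treatments that maximize $\underline V(\cdot,d)$. Elsewhere let it agree with $\delta$. Every $r\in\R_p$ satisfies $r\ge\ell$ and $\sum_{h\in C_1\cup C_2}r(h)=1$. Therefore
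\begin{align*}
W_{\delta'}-W_\delta&\ge\sum_{h\in C_2}\big(\underline V(h,1-\delta(h))+f(h)-r(h)\big)\\
&=\mu(\circ)-1+\sum_{h\in C_1}\big(r(h)-\ell(h)\big)>0,
\end{align*}
and $\delta\notin\M_p$. We have shown $\M_p\subset\{\delta:\mu_\delta(\circ)\le1\}\subset\D_p^*$. Since $\D_p^*\subset\M_p$, the three sets coincide. \qed

\end{document}
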